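# A short proof of the limit theorems for Beta matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf B_n=\mathbf S_n(\mathbf S_n+\alpha_n\mathbf T_N)^{-1}$ be the Beta matrix of two independent sample covariance matrices, both of which may be singular. Bai, Hu, Pan and Zhou found its limiting spectral distribution and proved a central limit theorem for its linear spectral statistics. We give a short proof of both results that uses no earlier limit theorem for random matrices. We reveal the rows of the data one at a time while moving the spectral parameter along a straight line. One second moment estimate then gives the limiting distribution, and a Taylor expansion of the logarithm gives the Gaussian limit with its mean and covariance. The test functions need only be smooth near the support of the limiting density.

## 1. Introduction

Many statistics of multivariate analysis are sums over the eigenvalues of a Beta matrix. An example is the likelihood ratio statistic for the equality of two covariance matrices. When the dimension is comparable to the sample sizes, such sums are described by two theorems of Bai, Hu, Pan and Zhou [1]. The purpose of this paper is to prove these theorems by a simpler method.

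Let $\mathbf X_1=(x^{(1)}_{ij})_{p\times n}$ and $\mathbf X_2=(x^{(2)}_{ij})_{p\times N}$ be independent random matrices, where $p$, $N$ and the laws of the entries may depend on $n$. Put
$$\mathbf S_n=n^{-1}\mathbf X_1\mathbf X_1^*,\qquad \mathbf T_N=N^{-1}\mathbf X_2\mathbf X_2^*,\qquad \mathbf B_n=\mathbf S_n(\mathbf S_n+\alpha_n\mathbf T_N)^{-1},$$
with $\alpha_n>0$. We write $F^{\mathbf M}$ for the empirical spectral distribution function of a matrix $\mathbf M$, and we identify distribution functions with measures. The first result is Theorem 1.1 of [1].

**Theorem 1.1 (Limiting spectral distribution).** *Assume that:*

(i) *for $l=1,2$ and each $n$, the $x^{(l)}_{ij}$ are i.i.d., with $\mathbb Ex^{(l)}_{11}=0$, $\mathbb E|x^{(l)}_{11}|^2=1$ and $\sup_n\mathbb E|x^{(l)}_{11}|^4<\infty$;*

(ii) *$\alpha_n\to\alpha>0$, $p/n\to y>0$, $p/N\to Y>0$ and $yY<y+Y$.*

*Then, almost surely, $\mathbf B_n$ is defined for all large $n$ and $F^{\mathbf B_n}\to F$ weakly. The law $F$ consists of a mass $(1-1/y)_+$ at $0$, a mass $(1-1/Y)_+$ at $1$, and the density*
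$$\frac{\sqrt{\Delta\,(t_r-t)(t-t_l)}}{2\pi t(1-t)(y(1-t)+\alpha Yt)},\qquad t_l<t<t_r,$$
*where $\Delta=(\alpha(1-Y)-1+y)^2+4\alpha$ and*
$$t_l,t_r=\Delta^{-1}\Big(2\alpha-(1-y)(\alpha(1-Y)-1+y)\mp2\alpha\sqrt{y+Y-yY}\Big).$$

To state the central limit theorem (CLT), let $m=n+N$ and let $a,b,c,\gamma$ be the limits of
$$a_n=n/m,\qquad b_n=N/m,\qquad c_n=p/m,\qquad \gamma_n=\alpha_nn/N.$$
Thus $a,b,c\in(0,1)$, $a+b=1$, $y=c/a$, $Y=c/b$ and $\gamma=\alpha a/b$. Define
$$\lambda_0=a(1-c)+bc,\qquad \rho=\sqrt{abc(1-c)},\qquad \lambda_\pm=\lambda_0\pm2\rho,\qquad \psi(\lambda)=\frac{\lambda}{\lambda+\gamma(1-\lambda)}.$$
The interval $\mathcal I=[\lambda_-,\lambda_+]$ lies in $[0,1]$, because
$$\lambda_\pm=\big(\sqrt{a(1-c)}\pm\sqrt{bc}\big)^2,\qquad 1-\lambda_\pm=\big(\sqrt{b(1-c)}\mp\sqrt{ac}\big)^2.\tag{1.1}$$
We shall see that $\psi(\mathcal I)=[t_l,t_r]$. For a function $g$ on $\mathcal I$, let
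$$[g]_j=\frac1{2\pi}\int_0^{2\pi}g(\lambda_0+2\rho\cos\theta)\cos j\theta\,d\theta .$$
Finally, let $\mathfrak B_n=p(F^{\mathbf B_n}-F_n)$, where $F_n$ is $F$ with $\alpha,y,Y$ replaced by $\alpha_n,p/n,p/N$.

**Theorem 1.2 (CLT).** *In addition to* (i) *and* (ii), *assume that:*

(iii) *either all entries are real, and $\mathfrak t=1$, or $\mathbb E(x^{(1)}_{11})^2=\mathbb E(x^{(2)}_{11})^2=0$, and $\mathfrak t=0$;*

(iv) *for $l=1,2$, we have $\mathbb E|x^{(l)}_{11}|^4-\mathfrak t-2\to\kappa_l$ and*
$$\mathbb E|x^{(l)}_{11}|^4\,\mathbf 1\{|x^{(l)}_{11}|>\epsilon\sqrt n\}\to0\quad\text{for every }\epsilon>0.\tag{1.2}$$

*Put $\kappa=(1-c)(b\kappa_1+a\kappa_2)$ and*
$$\mathcal M(g)=\mathfrak t\sum_{j\ge1}[g]_{2j}+\rho(\kappa_2-\kappa_1)[g]_1+\kappa[g]_2,\qquad 
\mathcal V(g,\tilde g)=(1+\mathfrak t)\sum_{j\ge1}j[g]_j[\tilde g]_j+\kappa[g]_1[\tilde g]_1 .$$
*Then the following hold.*

(a) *With probability tending to one, the signed measure $\mathfrak B_n$ vanishes outside any given neighbourhood of $[t_l,t_r]$.*

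(b) *If $f_1,\dots,f_k$ are $C^\infty$ near $[t_l,t_r]$, then $(\int f_i\,d\mathfrak B_n)_{i\le k}$ converges weakly to a Gaussian vector $(G_{f_i})_{i\le k}$ with*
$$\mathbb EG_f=\mathcal M(f\circ\psi),\qquad \operatorname{Cov}(G_f,G_{\tilde f})=\mathcal V(f\circ\psi,\tilde f\circ\psi).$$

**Remark 1.3.** Theorem 1.2 contains the main result of [1], its Theorem 1.6. There the $f_i$ are analytic near a larger interval $[c_l,c_r]$, and the mean and covariance are written as contour integrals. Section 3.2 checks the inclusion of the intervals and the equality of the formulas. Remark 1.7 of [1] anticipates that analyticity, or even $C^1$ regularity, near $[t_l,t_r]$ should suffice. Part (b) confirms the analytic case. We do not treat $C^1$ functions.

**Remark 1.4.** Condition (1.2) is automatic when the laws of the entries do not depend on $n$. It is not displayed in [1], but the truncation at the start of Section 4 of that paper uses it, and for triangular arrays the theorem is false without it.

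To see this, let each entry be $N(0,v_n)$ with probability $1-n^{-4}$, and uniform on $\{\pm L_n\}$ otherwise. Choose $v_n\to1$ and $L_n\sim n$ so that the variance is $1$ and the fourth moment is $4$. Then $\kappa_1=\kappa_2=1$. Yet with probability tending to one $\mathbf B_n$ coincides with a Gaussian Beta matrix, for which $\kappa_1=\kappa_2=0$.

**Remark 1.5.** The law $F$ goes back to Wachter [20]. See [4] for $F$ matrices and [8] for a local version. Dumitriu and Paquette [7] proved a CLT for the Jacobi ensembles, which correspond to Gaussian entries. For general entries and $Y<1$, the CLT is due to Zheng [21]; see also [22]. These last two papers and [1] follow the scheme of Bai and Silverstein [2], as does recent work on separable covariance matrices [16].

The proof in [1] conditions on $\mathbf T_N$ and proves a conditional CLT with resolvents from which one or two observations are deleted. It computes the mean by a separate expansion and then adds a second CLT for $\mathbf T_N$. It also relies on truncation of the matrices, bounds on extreme eigenvalues and exact separation. None of these steps is needed here. Our outside tools are the martingale CLT, Burkholder's inequality and the Helffer–Sjöstrand formula.

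**Remark 1.6.** The proof combines several known ideas.

- Factoring a determinant row by row is Girko's method of perpendiculars; see [5].
- Following a resolvent along characteristics goes back to Pastur [15]. Our use of it is a discrete analogue of the arguments of Huang and Landon [11] and von Soosten and Warzel [19] for Brownian flows. The Burgers-type equation for compressions appears in Shlyakhtenko and Tao [18].
- The passage to smooth test functions follows Shcherbina [17] and Najim and Yao [13].
- Excluding outliers by smooth statistics follows Haagerup and Thorbjørnsen [9].
- Writing the limit in Chebyshev coefficients follows Johansson [12].

What we have not found in the literature is the row-by-row factorization of the determinant *along a characteristic*. In that factorization the error in the trace of the resolvent cancels to first order, so it has only to be bounded and never computed.

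Section 2 proves the second moment estimate and Theorem 1.1. Section 3 reduces Theorem 1.2 to a lemma on logarithmic test functions, which is proved in Section 4. Section 5 collects standard facts.

## 2. Proof of Theorem 1.1

For $z\notin\mathcal I$, define $\sigma=\sigma(z)$ and $s(z)$ by
$$z=\lambda_0+\rho(\sigma+\sigma^{-1}),\quad|\sigma|<1,\qquad s(z)=\frac{z-b-\rho\sigma/c}{z(1-z)}.\tag{2.1}$$
A subscript $n$ on $\sigma$, $s$, $\psi$ or $\mathcal I$ means that $a_n,b_n,c_n,\gamma_n$ replace their limits. In Sections 2.1 and 2.2, $n$ is large and fixed, and we drop this subscript from $a,b,c$ and the quantities built from them.

### 2.1. Definitions and some basic identities

Let $\mathbf Z=(\mathbf X_1,\mathbf X_2)$, and let $\mathbf r_1,\dots,\mathbf r_p\in\mathbb C^m$ be the columns of $\mathbf Z^*$. Write $\mathbb E_k$ for the expectation given $\mathbf r_1,\dots,\mathbf r_k$. Let $\Omega_n$ be the event that $\mathbf Z$ has rank $p$. By Lemma 5.3, $\sum_n\mathbb P(\Omega_n^c)<\infty$. On $\Omega_n$,
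$$\mathbf B_n=\psi_n(\mathbf J),\qquad\text{where }\ \mathbf J=\mathbf X_1\mathbf X_1^*(\mathbf Z\mathbf Z^*)^{-1}.$$

Let $\mathbf A$ be the projection of $\mathbb C^m$ onto the last $N$ coordinates, and let $\mathbf A_k$ be its compression to $W_k=\{\mathbf r_1,\dots,\mathbf r_k\}^\perp$. Let $\mathbf G_k(z)$ be the $m\times m$ matrix equal to $(\mathbf A_k-z)^{-1}$ on $W_k$ and to $0$ on $W_k^\perp$.

On $\Omega_n$, the columns of $\mathbf Z^*(\mathbf Z\mathbf Z^*)^{-1/2}$ form an orthonormal basis of $W_p^\perp$. Hence $\mathbf J$ is similar to the compression of $\mathbf I-\mathbf A$ to $W_p^\perp$. Since $(\mathbf I-\mathbf A-z)(\mathbf A-z)=-z(1-z)\mathbf I$, Lemma 5.1 gives
$$\det(\mathbf J-z)=(-z)^{p-n}(1-z)^{p-N}\det(\mathbf A_p-z).\tag{2.2}$$

Fix $z$ with $\eta=\Im z>0$. To motivate the next definition, note that revealing a row lowers $g=\operatorname{tr}\mathbf G_k$ by roughly $g'/g$, and a shift of the spectral parameter by $1/g$ compensates for this. Accordingly, set
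$$v=\frac{\rho}{(1-c)\sigma},\qquad w=a+v,\qquad h=\frac1{\operatorname{tr}\mathbf G_0(w)},\qquad z_k=w+kh\quad(0\le k\le p).$$
Since $\operatorname{tr}\mathbf G_0(w)=-n/w+N/(1-w)$, we have
$$mh=\frac{w(1-w)}v=\frac{ab}v+b-a-v,\qquad z_p=\lambda_0+(1-c)v+\frac{abc}v=z.\tag{2.3}$$
From $\eta=\rho(1-|\sigma|^2)\Im\sigma^{-1}$ we get $\Im v>0$, and so $\Im h<0$. Thus $\eta_k=\Im z_k$ decreases to $\eta_p=\eta$.

For $z$ in a bounded set, $|v|$ is bounded above and below, so $|h|\le C/m$ and $\eta_0\le C$. We write $K$ for any number of the form $C(1+\eta^{-1})^C$. Here $C$ may depend on the bounded set, but not on $n$, $k$ or $z$.

The quantity to be estimated is
$$u_k=\operatorname{tr}\mathbf G_k(z_k)-1/h,\qquad u_0=0.$$
The relation $z=w+cw(1-w)/v$ gives
$$\frac{z(1-z)}{mh}=\frac{((1-c)v+bc)((1-c)v-ac)}v=(1-c)(z-a)-\rho\sigma .$$
Equivalently, $p\,s(z)=1/h+(n-p)/z+(p-N)/(1-z)$. Comparing this with the logarithmic derivative of (2.2), we obtain
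$$u_p=\operatorname{tr}(\mathbf J-z)^{-1}-p\,s(z)\qquad\text{on }\Omega_n.\tag{2.4}$$

We now describe one step. The matrix $\mathbf H_k=\mathbf G_{k-1}(z_k)$ depends only on $\mathbf r_1,\dots,\mathbf r_{k-1}$, and $\|\mathbf H_k\|\le1/\eta$. Put
$$q_k=\mathbf r_k^*\mathbf H_k\mathbf r_k,\qquad \varepsilon_k=h(q_k-\operatorname{tr}\mathbf H_k),\qquad \delta_k=h\operatorname{tr}\mathbf H_k-1,\qquad \xi_k=hq_k-1=\varepsilon_k+\delta_k.$$
We have
$$\Im q_k=\eta_k\|\mathbf H_k\mathbf r_k\|^2=\eta_k\|\mathbf H_k^*\mathbf r_k\|^2.$$
Therefore $\mathbf R_k=\mathbf H_k\mathbf r_k\mathbf r_k^*\mathbf H_k/q_k$ has trace norm at most $1/\eta$. If $q_k=0$, then $\mathbf r_k\perp W_{k-1}$, and we set $\mathbf R_k=0$. In both cases,
$$\mathbf G_k(z_k)=\mathbf H_k-\mathbf R_k,\qquad (1+\xi_k)\mathbf R_k=h\mathbf H_k\mathbf r_k\mathbf r_k^*\mathbf H_k.\tag{2.5}$$
The first identity holds because both sides vanish on $W_k^\perp$ and send $(\mathbf A-z_k)\mathbf x$ to $\mathbf x$ for every $\mathbf x\in W_k$.

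By the resolvent identity, $\mathbf H_k=\mathbf G_{k-1}(z_{k-1})+h\mathbf H_k^2+O(K/m^2)$ in operator norm. It follows that
$$\delta_k=hu_{k-1}+O(K/m)\tag{2.6}$$
and, by (2.5),
$$\mathbf G_k(z_k)-\mathbf G_{k-1}(z_{k-1})=h\mathbf H_k(\mathbf I-\mathbf r_k\mathbf r_k^*)\mathbf H_k+\xi_k\mathbf R_k+O(K/m^2).\tag{2.7}$$
The first term on the right is a martingale difference.

### 2.2. The second moment estimate

**Lemma 2.1.** *Under* (i) *and* (ii), *for $1\le k\le p$,*
$$\mathbb E|u_k|^2\le K,\qquad \mathbb E|\delta_k|^2\le\frac K{m^2},\qquad \mathbb E\sum_{i=1}^m\big|(\mathbf H_k-\mathbf G_0(w))_{ii}\big|\le K\sqrt m .$$

*Proof.* Let $\hat\varepsilon_k=h(\mathbf r_k^*\mathbf H_k^2\mathbf r_k-\operatorname{tr}\mathbf H_k^2)$ and $D_k=1/m+|u_{k-1}|^2/m^2$. By Lemma 5.2(a) and (2.6),
$$\mathbb E_{k-1}|\varepsilon_k|^2+\mathbb E_{k-1}|\hat\varepsilon_k|^2\le K/m,\qquad \mathbb E_{k-1}|\xi_k|^2\le KD_k.\tag{2.8}$$
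Taking traces in (2.7) and (2.5) gives
$$u_k-u_{k-1}=-\hat\varepsilon_k+\xi_k\operatorname{tr}\mathbf R_k+O(K/m),\qquad 
\operatorname{tr}\mathbf R_k=h\operatorname{tr}\mathbf H_k^2+\hat\varepsilon_k-\xi_k\operatorname{tr}\mathbf R_k.$$
Since $|\operatorname{tr}\mathbf R_k|\le1/\eta$, the first equation shows that $\mathbb E_{k-1}|u_k-u_{k-1}|^2\le KD_k$. Now insert the second equation into the first, and use $\mathbb E_{k-1}\xi_k=\delta_k$, (2.6) and (2.8). This yields
$$\mathbb E_{k-1}u_k=(1+h^2\operatorname{tr}\mathbf H_k^2)u_{k-1}+O(KD_k).$$
Because $\operatorname{tr}\mathbf H_k=(1+\delta_k)/h$ and $|h|^2\Im(1/h)=\eta_{k-1}-\eta_k$,
$$|h^2\operatorname{tr}\mathbf H_k^2|\le|h|^2\operatorname{tr}\mathbf H_k^*\mathbf H_k=\frac{|h|^2\,\Im\operatorname{tr}\mathbf H_k}{\eta_k}\le\frac{\eta_{k-1}-\eta_k+|h\delta_k|}{\eta_k}.$$
Also $|h\delta_ku_{k-1}|\le KD_k$. Hence there is a number $K_0\ge1$ of the form $K$ such that, for all $k$,
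$$|\mathbb E_{k-1}u_k|\le\frac{\eta_{k-1}}{\eta_k}|u_{k-1}|+K_0D_k,\qquad \mathbb E_{k-1}|u_k-\mathbb E_{k-1}u_k|^2\le K_0D_k.\tag{2.9}$$

Let $\tau$ be the first $k$ with $|u_k|>m/K_0$, or $p$ if there is none. On $\{\tau\ge k\}$ we have $K_0D_k\le(K_0+|u_{k-1}|)/m$, so (2.9) gives
$$\mathbb E_{k-1}\big(K_0^2+|u_k|^2\big)\le\Big(\frac{\eta_{k-1}}{\eta_k}\Big)^2\Big(1+\frac7m\Big)\big(K_0^2+|u_{k-1}|^2\big).$$
The ratios telescope, and $\mathbb E|u_{k\wedge\tau}|^2\le e^7(\eta_0/\eta)^2K_0^2$. The trivial bound $|u_k|\le2m/\eta$ shows that $|u_k|\le(2K_0/\eta)|u_\tau|$ on $\{\tau<k\}$. This proves the first estimate. The second follows from (2.6).

For the third, sum the $(i,i)$ entry of (2.7) over the steps. By Lemma 5.2(a), applied to a matrix of rank one, each martingale difference has variance at most $K/m^2$. Their sum is therefore $O(K/\sqrt m)$ in $L^1$ for each $i$. After summing over $i$, the terms $\xi_j\mathbf R_j$ contribute at most $\eta^{-1}\sum_j\mathbb E|\xi_j|\le K\sqrt m$, by the trace norm bound and (2.8). The error terms and the difference $\mathbf H_k-\mathbf G_{k-1}(z_{k-1})$ contribute at most $K$. $\square$

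### 2.3. Identification of the limit

By (2.4), Lemma 2.1 and the Borel–Cantelli lemma, almost surely $p^{-1}\operatorname{tr}(\mathbf J-z)^{-1}\to s(z)$ for all $z$ in a countable dense subset of the upper half-plane $\mathbb C^+$. The spectrum of $\mathbf J$ lies in $[0,1]$. So $F^{\mathbf J}$ converges almost surely to a probability measure $\mu$ on $[0,1]$ with $\int(\lambda-z)^{-1}d\mu(\lambda)=s(z)$.

The function $s$ extends continuously from $\mathbb C^+$ to $\mathbb R\setminus\{0,1\}$. By Stieltjes inversion, on this set $\mu$ has the density
$$\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi c\,\lambda(1-\lambda)}\,\mathbf 1_{\mathcal I}(\lambda).$$
From (2.1), $\rho\sigma(0)=-\min\{a(1-c),bc\}$ and $\rho\sigma(1)=\min\{b(1-c),ac\}$. Hence
$$\mu\{0\}=b+\rho\sigma(0)/c=(1-a/c)_+,\qquad \mu\{1\}=a-\rho\sigma(1)/c=(1-b/c)_+.$$

Since $\psi_n\to\psi$ uniformly on $[0,1]$, the law $F^{\mathbf B_n}$ converges to the image of $\mu$ under $\psi$. Put $t=\psi(\lambda)$ and $L=1-t+\gamma t$, so that $\lambda=\gamma t/L$. Then
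$$\frac{d\lambda}{\lambda(1-\lambda)}=\frac{dt}{t(1-t)},\qquad \frac{cL}a=y(1-t)+\alpha Yt,$$
and
$$\begin{aligned}(\lambda_+-\lambda)(\lambda-\lambda_-)&=4ab\lambda(1-\lambda)-\big((a-c)(1-\lambda)+(b-c)\lambda\big)^2\\
&=(a/L)^2\Big[4\alpha t(1-t)-\big((1-y)(1-t)+\alpha(1-Y)t\big)^2\Big]\\
&=(a/L)^2\,\Delta\,(t_r-t)(t-t_l).\end{aligned}$$
Thus $\psi(\mathcal I)=[t_l,t_r]$, and the image of $\mu$ is $F$. This proves Theorem 1.1. $\square$

## 3. Framework of proving Theorem 1.2

Let $\mu_n$ be the law $\mu$ with parameters $a_n,b_n,c_n$. Put $\nu_n=p(F^{\mathbf J}-\mu_n)$ on $\Omega_n$ and $\nu_n=0$ otherwise, and write $\nu_n(g)=\int g\,d\nu_n$. On $\Omega_n$, the Stieltjes transform of $\nu_n$ is $u_p$, and
$$\int f\,d\mathfrak B_n=\nu_n(f\circ\psi_n).$$

For non-real $z$, let $\ell_z(\lambda)=\log(\lambda-z)$. All logarithms are principal. Let $\mathcal D$ be the real linear span of the constants and of the real and imaginary parts of the functions $\ell_z-\ell_{\mathrm i}$, $z\in\mathbb C^+$. The following lemma is proved in Section 4.

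**Lemma 3.1.** *Under* (i)–(iv), *for every $g\in\mathcal D$, $\nu_n(g)$ converges weakly to $N(\mathcal M(g),\mathcal V(g,g))$.*

### 3.1. Proof of Theorem 1.2

*Step 1: Smooth functions on $[0,1]$.* The bound on $u_p$ in Lemma 2.1 is polynomial in $1/\eta$. By Lemma 5.4, there is therefore an integer $d\ge2$ such that
$$\mathbb E|\nu_n(g)|\le C\|g\|_{C^d[0,1]}\tag{3.1}$$
uniformly in large $n$. The forms $\mathcal M$ and $\mathcal V$ are continuous in this norm, since $|[g]_j|\le Cj^{-2}\|g\|_{C^2}$.

The space $\mathcal D$ is dense in the real space $C^d[0,1]$. Indeed, differentiation in $z$ shows that the closure of $\mathcal D+\mathrm i\mathcal D$ contains all polynomials in $(\lambda-z)^{-1}$. In particular it contains $(z\lambda/(z-\lambda))^j$, which tends to $\lambda^j$ as $z\to\mathrm i\infty$. By (3.1), the conclusion of Lemma 3.1 extends to every real $g\in C^\infty[0,1]$.

*Step 2: Part* (a). We have $p\mu_n\{0\}=(p-n)_+$ and $p\mu_n\{1\}=(p-N)_+$. On the other hand, $\operatorname{rank}\mathbf J\le n$ and $\operatorname{rank}(\mathbf I-\mathbf J)\le N$. Hence, outside $\mathcal I_n$, the measure $\nu_n$ is nonnegative and integer valued.

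Given a neighbourhood $O$ of $\mathcal I$, take a smooth $\chi\ge0$ that vanishes near $\mathcal I$ and equals $1$ outside $O$. All $[\chi]_j$ vanish, so $\nu_n(\chi)\to0$ in probability by Step 1. For large $n$ we have $0\le\nu_n(O^c)\le\nu_n(\chi)$. Thus the integer $\nu_n(O^c)$ is zero with probability tending to one. Since $\psi_n\to\psi$ uniformly, (a) follows.

*Step 3: Part* (b). By linearity and the Cramér–Wold device, it suffices to treat one real function $f$. By (a), we may change $f$ away from $[t_l,t_r]$ so that $f\in C^\infty[0,1]$. Then $f\circ\psi_n\to f\circ\psi$ in $C^d[0,1]$, and (3.1) and Step 1 finish the proof. $\square$

### 3.2. The contour integral form

This subsection only translates Theorem 1.2 into the notation of [1].

With $\Gamma=\max\{1,\gamma\}(1+\sqrt c)^2$, the endpoints used in [1] are
$$c_l=(\sqrt a-\sqrt c)^2/\Gamma,\qquad c_r=1-\gamma(\sqrt b-\sqrt c)^2/\Gamma.$$
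By (1.1), $\lambda_-=(a-c)^2/\lambda_+\ge(\sqrt a-\sqrt c)^2$, and likewise $1-\lambda_+\ge(\sqrt b-\sqrt c)^2$. The denominator of $\psi$ is at most $\Gamma$ on $[0,1]$, so $[t_l,t_r]\subset[c_l,c_r]$.

Let $s_F$ and $s^Y_{\rm mp}$ be the Stieltjes transforms of $F$ and of the Marchenko–Pastur law with ratio $Y$. The formulas of [1] use the functions
$$\dot s(\zeta)=\frac{\alpha}{(\alpha+\zeta)^2}\,s_F\Big(\frac{\zeta}{\alpha+\zeta}\Big)-\frac1{\alpha+\zeta},\qquad \ddot s=-\frac{1-y}\zeta+y\dot s,\qquad \omega=Ys^Y_{\rm mp}(-\ddot s)+\frac{1-Y}{\ddot s},$$
where $\omega$ is the function written there with three dots. With the first two integrals of the mean combined, the formulas read
$$\begin{aligned}\mathbb EG_f={}&\frac{\mathfrak t}{4\pi\mathrm i}\oint f\,d\log\frac{(1-Y)\omega^2+2\omega+1-y}{(1+\omega)^2}+\frac{\kappa_1}{2\pi\mathrm i}\oint\frac{yf\,d\omega}{(1+\omega)^3}\\&+\frac{\kappa_2}{4\pi\mathrm i}\oint f\,d\Big(1-\frac{Y\omega^2}{(1+\omega)^2}\Big),\end{aligned}\tag{3.2}$$
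$$\operatorname{Cov}(G_f,G_{\tilde f})=-\frac{1+\mathfrak t}{4\pi^2}\oint\!\!\oint\frac{f\tilde f\,d\omega\,d\tilde\omega}{(\omega-\tilde\omega)^2}-\frac{y\kappa_1+Y\kappa_2}{4\pi^2}\oint\!\!\oint\frac{f\tilde f\,d\omega\,d\tilde\omega}{(1+\omega)^2(1+\tilde\omega)^2}.\tag{3.3}$$
Here the analytic function $f$ is evaluated at $\zeta/(\alpha+\zeta)$, which goes once around $[t_l,t_r]$ in the positive direction. The two contours in (3.3) are disjoint.

To verify these formulas, put $\zeta=bz/(a(1-z))$, so that $\zeta/(\alpha+\zeta)=\psi(z)$, and put $\varphi=a-\rho\sigma/c$. From (2.1),
$$\zeta\dot s=\int\frac{z(1-\lambda)}{\lambda-z}\,d\mu(\lambda)=z(1-z)s-z=\varphi-1,\qquad \zeta=-\frac{(1-\varphi)(1-y\varphi)}{\varphi\,(1-Y(1-\varphi))}.$$
Hence $\ddot s=\varphi/(1-\varphi)-Y\varphi$.

For $z\in\mathbb C^+$ we have $\Im\varphi>0$. Also $\Im\ddot s>0$, since $y\mu\{0\}\ge y-1$ makes $\ddot s$ the Stieltjes transform of a positive measure. The Marchenko–Pastur equation [3] says that $\omega$ is the unique root of $\ddot s=1/\omega-Y/(1+\omega)$ in the lower half-plane. Therefore
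$$\frac1{1+\omega}=\varphi=a-\frac{\rho\sigma}c.$$

The three differentials in (3.2) now become
$$d\log(1-\sigma^2),\qquad \frac{y\,d\omega}{(1+\omega)^3}=(\rho-b(1-c)\sigma)\,d\sigma,\qquad -2(\rho+a(1-c)\sigma)\,d\sigma.$$
In (3.3), the first kernel equals $d\sigma\,d\tilde\sigma/(\sigma-\tilde\sigma)^2$ by Möbius invariance. For the second, $(1+\omega)^{-2}d\omega=(\rho/c)\,d\sigma$ and $(y\kappa_1+Y\kappa_2)\rho^2/c^2=\kappa$.

We may let $\sigma$ run clockwise on a circle of radius slightly less than $1$. For $g=f\circ\psi$ and every integer $j$, we then have $(2\pi\mathrm i)^{-1}\oint g\,\sigma^{j-1}d\sigma=-[g]_j$. Expanding the kernels in power series turns (3.2) into $\mathcal M(g)$ and (3.3) into $\mathcal V(g,\tilde g)$.

## 4. Proof of Lemma 3.1

All spectral parameters in this section are fixed, so $K$ is a constant. For $\Im z<0$, the quantities of Section 2.1 are defined as the conjugates, or adjoints, of those at $\bar z$.

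### 4.1. An exact decomposition

On $\Omega_n$, define
$$\Lambda_n(z)=\sum_{k=1}^p\Big[\log(1+\xi_k)+1-\operatorname{tr}\log(\mathbf I+h\mathbf H_k)\Big].\tag{4.1}$$
Let $z\in\mathbb C^+$. Then $1+\xi_k=hq_k$ with $\Im h<0<\Im q_k$. The eigenvalues of $\mathbf I+h\mathbf H_k$ are $1$ or have the form $(\lambda-z_{k-1})/(\lambda-z_k)$ with $\lambda$ real. None of these numbers lies in $(-\infty,0]$, so $\Lambda_n$ is holomorphic.

Let $d_k>0$ be the length of the projection of $\mathbf r_k$ onto $W_{k-1}$. Lemma 5.1 and the definition of $\mathbf H_k$ give, respectively,
$$\frac{\det(\mathbf A_k-z_k)}{\det(\mathbf A_{k-1}-z_k)}=\frac{q_k}{d_k^2},\qquad \frac{\det(\mathbf A_{k-1}-z_{k-1})}{\det(\mathbf A_{k-1}-z_k)}=\det(\mathbf I+h\mathbf H_k).$$
Thus $e^{\Lambda_n(z)}$ telescopes. Up to a factor independent of $z$, it equals
$$h^p\,\frac{\det(\mathbf A_p-z)}{\det(\mathbf A-w)}.$$
Since $w+ph=z$ and $\operatorname{tr}\mathbf G_0(w)=1/h$, differentiation gives
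$$\Lambda_n'(z)=\frac{ph'+w'}h-\operatorname{tr}\mathbf G_p(z)=-u_p=\frac d{dz}\,\nu_n(\ell_z).$$

Every $g\in\mathcal D$ is a constant plus a finite sum $\sum_z\beta_z\ell_z$, where $\beta_{\bar z}=\overline{\beta_z}$ and the $\beta_z$ sum to zero in each half-plane. Since $\nu_n(1)=0$, we conclude that
$$\nu_n(g)=\sum_z\beta_z\Lambda_n(z)\qquad\text{on }\Omega_n.\tag{4.2}$$

### 4.2. The covariance part

The $\varepsilon_k$ are martingale differences. By (2.8), and by Lemma 5.2(b) applied conditionally to the bounded matrices $mh\mathbf H_k$,
$$\sum_k\mathbb E|\varepsilon_k|^2\le K,\qquad \sum_k\mathbb E|\varepsilon_k|^2\mathbf 1\{|\varepsilon_k|>\epsilon\}\to0\quad\text{for every }\epsilon>0.\tag{4.3}$$
Let a tilde denote evaluation at a second non-real point $\tilde z$. In the real case $\mathbf H_k$ is symmetric. So in both cases Lemma 5.2(a) gives
$$\sum_k\mathbb E_{k-1}\varepsilon_k\tilde\varepsilon_k=(1+\mathfrak t)\Phi_n+\Psi_n,\tag{4.4}$$
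where
$$\Phi_n=h\tilde h\sum_k\operatorname{tr}\mathbf H_k\tilde{\mathbf H}_k,\qquad \Psi_n=h\tilde h\sum_{k,i}\big(\mathbb E|(\mathbf r_k)_i|^4-\mathfrak t-2\big)(\mathbf H_k)_{ii}(\tilde{\mathbf H}_k)_{ii}.$$
We claim that, in probability,
$$\Phi_n\to\Phi(z,\tilde z)=-\log(1-c)-\log(1-\sigma\tilde\sigma),\tag{4.5}$$
$$\Psi_n\to\Psi(z,\tilde z)=c(a\kappa_1+b\kappa_2)+\rho(\kappa_2-\kappa_1)(\sigma+\tilde\sigma)+\kappa\sigma\tilde\sigma.\tag{4.6}$$

To prove (4.5), first let $z\ne\tilde z$, and put $\vartheta_n=1+(1-c_n)\sigma_n\tilde\sigma_n/c_n$, with limit $\vartheta$. By (2.3),
$$\tilde h-h=(w-\tilde w)\,\vartheta_n/m,\qquad z_k-\tilde z_k=(w-\tilde w)(1-\vartheta_nk/m).$$
Both factors in the last product stay away from zero, because $\sigma\ne\tilde\sigma$ and
$$\Re(1-\vartheta_nk/m)\ge(1-c_n)(1-|\sigma_n\tilde\sigma_n|).$$
By the resolvent identity,
$$h\tilde h\operatorname{tr}\mathbf H_k\tilde{\mathbf H}_k=\frac{\tilde h(1+\delta_k)-h(1+\tilde\delta_k)}{z_k-\tilde z_k}=\frac1m\,\frac{\vartheta_n}{1-\vartheta_nk/m}+O\Big(\frac{|\delta_k|+|\tilde\delta_k|}m\Big).$$
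By Lemma 2.1, the sum of the errors tends to zero in $L^1$. The main terms form a Riemann sum with limit $-\log(1-\vartheta c)=\Phi(z,\tilde z)$.

The case $z=\tilde z$ follows by continuity. Indeed, $\Phi_n$ is holomorphic in $\tilde z$ and has a nonrandom local bound independent of $n$, so it is locally Lipschitz uniformly in $n$.

For (4.6), Lemma 2.1 lets us replace $\mathbf H_k$ and $\tilde{\mathbf H}_k$ by $\mathbf G_0(w)$ and $\mathbf G_0(\tilde w)$, at a cost of $O(m^{-1/2})$ in $L^1$. By (2.3), $mh\,\mathbf G_0(w)_{ii}$ equals $1-b_n/v$ for $i\le n$ and $1+a_n/v$ for $i>n$. Hence
$$\Psi_n\to ca\kappa_1\Big(1-\frac{\rho\sigma}{ac}\Big)\Big(1-\frac{\rho\tilde\sigma}{ac}\Big)+cb\kappa_2\Big(1+\frac{\rho\sigma}{bc}\Big)\Big(1+\frac{\rho\tilde\sigma}{bc}\Big),$$
which is (4.6).

### 4.3. The mean part

Lemma 2.1 gives $\sum_k\mathbb E|\delta_k|^2\to0$. Together with (4.3), this shows that $\max_k|\xi_k|=o_p(1)$ and $\sum_k|\xi_k|^2=O_p(1)$, where $o_p$ and $O_p$ refer to probability. Also $\|h\mathbf H_k\|\le K/m$. Taylor's formula therefore gives
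$$\sum_k\log(1+\xi_k)=\sum_k\varepsilon_k+\sum_k\delta_k-\frac12\sum_k\varepsilon_k^2+o_p(1),$$
$$\sum_k\big[\operatorname{tr}\log(\mathbf I+h\mathbf H_k)-1\big]=\sum_k\delta_k-\frac12\Phi_n(z,z)+O(1/m).$$
The sum $\sum_k\delta_k$, which we only know to be bounded in probability, cancels in (4.1).

Next, $\sum_k(\varepsilon_k^2-\mathbb E_{k-1}\varepsilon_k^2)=o_p(1)$. To see this, split $\varepsilon_k^2$ according to whether $|\varepsilon_k|\le\epsilon$. By (4.3), the small parts give a martingale with variance at most $K\epsilon^2$, and the large parts tend to zero in $L^1$. Using (4.4)–(4.6), we arrive at
$$\Lambda_n(z)=\sum_k\varepsilon_k(z)-\tfrac12\big(\mathfrak t\,\Phi(z,z)+\Psi(z,z)\big)+o_p(1).\tag{4.7}$$

It remains to identify the constants. For $\lambda=\lambda_0+2\rho\cos\theta$,
$$z-\lambda=\rho\sigma^{-1}(1-\sigma e^{\mathrm i\theta})(1-\sigma e^{-\mathrm i\theta}),$$
so $[\ell_z]_j=-\sigma^j/j$ for $j\ge1$. Consequently
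$$\mathcal M(\ell_z)=\frac{\mathfrak t}2\log(1-\sigma^2)-\rho(\kappa_2-\kappa_1)\sigma-\frac\kappa2\sigma^2,\qquad \mathcal V(\ell_z,\ell_{\tilde z})=-(1+\mathfrak t)\log(1-\sigma\tilde\sigma)+\kappa\sigma\tilde\sigma.$$
The deterministic term in (4.7) differs from $\mathcal M(\ell_z)$ by a constant. The function $(1+\mathfrak t)\Phi+\Psi$ differs from $\mathcal V(\ell_z,\ell_{\tilde z})$ by a function of $z$ plus a function of $\tilde z$. These differences drop out because $\sum_z\beta_z=0$.

Thus, by (4.2), the real martingale differences $U_k=\sum_z\beta_z\varepsilon_k(z)$ satisfy
$$\nu_n(g)=\mathcal M(g)+\sum_kU_k+o_p(1),\qquad \sum_k\mathbb E_{k-1}U_k^2=\mathcal V(g,g)+o_p(1).$$
They satisfy the Lindeberg condition by (4.3), and Lemma 5.5 completes the proof. $\square$

## 5. Some basic lemmas

**Lemma 5.1 (Jacobi).** *Let $\mathbf M$ be an invertible operator on an orthogonal sum $V\oplus W$. Then its blocks satisfy $\det\mathbf M_{VV}=\det\mathbf M\cdot\det(\mathbf M^{-1})_{WW}$.*

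*Proof.* Take determinants in
$$\mathbf M\begin{pmatrix}\mathbf I&(\mathbf M^{-1})_{VW}\\0&(\mathbf M^{-1})_{WW}\end{pmatrix}=\begin{pmatrix}\mathbf M_{VV}&0\\\mathbf M_{WV}&\mathbf I\end{pmatrix}.\qquad\square$$

**Lemma 5.2.** *Assume* (i) *and* (ii). *Let $\mathbf r=(r_i)$ have the law of $\mathbf r_1$, and put $Q(\mathbf M)=\mathbf r^*\mathbf M\mathbf r-\operatorname{tr}\mathbf M$ for nonrandom $\mathbf M$.*

(a) *We have $\mathbb E|Q(\mathbf M)|^2\le C\operatorname{tr}\mathbf M\mathbf M^*$. Under* (iii),
$$\mathbb EQ(\mathbf M)Q(\tilde{\mathbf M})=\operatorname{tr}\mathbf M\tilde{\mathbf M}+\mathfrak t\operatorname{tr}\mathbf M\tilde{\mathbf M}^T+\sum_i(\mathbb E|r_i|^4-\mathfrak t-2)M_{ii}\tilde M_{ii}.$$

(b) *Under* (1.2), *for every $\epsilon>0$ and uniformly in $\|\mathbf M\|\le1$,*
$$\mathbb E|Q(\mathbf M)|^2\mathbf 1\{|Q(\mathbf M)|>\epsilon m\}=o(m).$$

*Proof.* Both claims in (a) follow from the expansion (compare (1.15) of [2])
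$$\mathbb EQ(\mathbf M)Q(\tilde{\mathbf M})=\sum_i(\mathbb E|r_i|^4-1)M_{ii}\tilde M_{ii}+\sum_{i\ne j}M_{ij}\big(\tilde M_{ji}+\mathbb E\bar r_i^2\,\mathbb Er_j^2\,\tilde M_{ij}\big).$$

For (b), fix $\delta>0$ and write $Q=Q_1+Q_2$, where $Q_2$ is $\sum_iM_{ii}|r_i|^2\mathbf 1\{|r_i|>\delta\sqrt n\}$ minus its mean. By (1.2), $\mathbb E|Q_2|^2=o(m)$.

The diagonal part of $Q_1$ is a sum of independent centred variables, and its fourth moment is at most $C(m^2+\delta^4m^3)$. For the off-diagonal part we use Burkholder's inequality, in the form $\|\sum_jU_j\|_4^2\le C\sum_j\|U_j\|_4^2$ for martingale differences. Applying it twice gives
$$\Big\|\sum_jr_j\sum_{i<j}M_{ij}\bar r_i\Big\|_4^2\le C\sum_{i<j}|M_{ij}|^2\le Cm,$$
and the same holds for $i>j$. Thus $\mathbb E|Q_1|^4\le C(m^2+\delta^4m^3)$. Finally,
$$|Q|^2\mathbf 1\{|Q|>\epsilon m\}\le4|Q_2|^2+16|Q_1|^4/(\epsilon m)^2.$$
Take expectations, divide by $m$, and let $n\to\infty$ and then $\delta\to0$. $\square$

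**Lemma 5.3.** *Under* (i) *and* (ii), *there is $\theta<1$ such that $\mathbb P(\Omega_n^c)\le p\,\theta^{m-p}$.*

*Proof.* We use Odlyzko's argument [14]. Let $x'$ be an independent copy of an entry $x$, and let $M$ bound the fourth moments. By the Cauchy–Schwarz inequality,
$$4=(\mathbb E|x-x'|^2)^2\le16M\,\mathbb P(x\ne x').$$
Hence every atom of $x$ has mass at most $\theta=(1-1/(4M))^{1/2}$. On the span of $\mathbf r_1,\dots,\mathbf r_{k-1}$, some set of at most $p$ coordinates determines all the others. Conditioning on the earlier vectors and on those coordinates of $\mathbf r_k$, we see that $\mathbf r_k$ lies in this span with probability at most $\theta^{m-p}$. Sum over $k$. $\square$

**Lemma 5.4.** *Let $\nu$ be a finite real signed measure on $[0,1]$ with Stieltjes transform $u$. For $d\ge2$ and $g\in C^d[0,1]$,*
$$|\nu(g)|\le C_d\|g\|_{C^d[0,1]}\int_{-1}^2\!\int_0^1\eta^{d-1}|u(x+\mathrm i\eta)|\,d\eta\,dx .$$

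*Proof.* Extend $g$ to a function supported in $(-1,2)$ with comparable norm. Let $\chi$ be a smooth cutoff supported in $[-1,1]$ and equal to $1$ near $0$. Put
$$g^\sharp(x+\mathrm i\eta)=\chi(\eta)\sum_{j<d}g^{(j)}(x)\frac{(\mathrm i\eta)^j}{j!}.$$
Then $|\bar\partial g^\sharp|\le C_d\|g\|_{C^d}|\eta|^{d-1}$. The Helffer–Sjöstrand formula [6] states that $g(\lambda)=\pi^{-1}\int_{\mathbb C}(\lambda-z)^{-1}\bar\partial g^\sharp(z)\,d^2z$. Integrate it against $\nu$. $\square$

**Lemma 5.5 (Martingale CLT; Corollary 3.1 of [10]).** *For each $n$, let $(U_k)$ be a finite sequence of real, square integrable martingale differences. Suppose that $\sum_k\mathbb E_{k-1}U_k^2$ converges in probability to a constant $V\ge0$, and that $\sum_k\mathbb EU_k^2\mathbf 1\{|U_k|>\epsilon\}\to0$ for every $\epsilon>0$. Then $\sum_kU_k$ converges weakly to $N(0,V)$.*
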